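\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Min}{Min}

\def\mm{{\mathfrak m}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}

\begin{document}

\title{A short proof of the binomial expansion\\ for symbolic powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Symbolic power, sum of ideals, tensor product, binomial expansion,
depth, Castelnuovo--Mumford regularity}
\subjclass[2020]{Primary 13A15; Secondary 13C15, 13D02}

\begin{abstract}
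H\`a, Nguyen, Trung and Trung proved that
$(I+J)^{(n)}=\sum_{i+j=n}I^{(i)}J^{(j)}$ in $A\otimes_kB$, where $I$ and $J$
are ideals of Noetherian algebras $A$ and $B$ over a field $k$. We give a short
proof of this formula. An identity from linear algebra reduces it to the case
$n=1$, which we settle by choosing transcendence bases. The proof uses no
associated primes and no Noetherian hypothesis. We also derive their formulas
for the depth and the regularity of $(I+J)^{(n)}$ from one exact sequence.
\end{abstract}

\maketitle

\section{Introduction}

For a proper ideal $Q$ of a commutative ring $S$ and $n\ge1$, the
\emph{$n$-th symbolic power} of $Q$ is
\[
Q^{(n)}:=\bigcap_{P\in\Min(Q)}\big(Q^nS_P\cap S\big).
\]
Here $\Min(Q)$ is the set of primes minimal over $Q$, and intersection with $S$
means taking the preimage under $S\to S_P$. We put $Q^{(0)}:=S$. Since $Q$ and
$Q^n$ have the same minimal primes, $Q^{(n)}=(Q^n)^{(1)}$.

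Throughout, $A$ and $B$ are commutative algebras over a field $k$, and
$R:=A\otimes_kB$. Ideals of $A$ and $B$ keep their names when extended to $R$.
Our purpose is to give a short proof of the following result.
\medskip

\noindent{\bf Theorem \ref{binomial}.}
{\em For all proper ideals $I\subset A$ and $J\subset B$ and all $n\ge1$,
\[
(I+J)^{(n)}=\sum_{i+j=n}I^{(i)}J^{(j)}.
\]}

When $A$, $B$ and $R$ are Noetherian, this is the theorem of H\`a, Nguyen,
Trung and Trung \cite[Theorem 3.4]{HNTT}. The case of squarefree monomial ideals
is due to Bocci et al.\ \cite{Many}, and Walker \cite{W} treated prime ideals of
affine domains over an algebraically closed field.

The proof in \cite{HNTT} first determines the associated primes of a tensor
product of two modules. This step depends on Grothendieck's dimension and depth
formulas for flat local maps and on a theorem of O'Carroll and Qureshi
\cite{OQ}. The result is then applied to the successive quotients of the
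filtration formed by the right-hand sides. H\`a, Jayanthan, Kumar and Nguyen
\cite{HJKN} found a second proof, through an expansion for saturated powers. To
pass from saturated to symbolic powers, they use the same description of
associated primes, together with a result of Nguyen and Tran \cite{NT}. Their
method also covers the symbolic powers defined by all associated primes, which
we do not consider.

Our proof rests on the observation that the theorem follows from its own case
$n=1$, applied to the pairs $(I^i,J^j)$. The link is the identity
\[
(I+J)^n=\bigcap_{i=1}^n\big(I^i+J^{n+1-i}\big),
\]
which is a statement about two flags of vector spaces. For $n=1$, the only real
point is that a tensor product of two zero-dimensional local algebras embeds in
a zero-dimensional localization of itself. We prove this directly. The whole
argument occupies Sections \ref{sect_first} and \ref{sect_binomial}.

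Both ingredients have a history. The exchange of a sum of products for an
intersection of sums, and its proof by adapted bases, are due to
Musta\c{t}\u{a} \cite[Lemma 1.2]{Mu}, who worked with multiplier ideals.
Adapted bases and decompositions also occur in \cite{HNTT,SW,W}, and related
intersection formulas in \cite{HJKN,SW}. The use of transcendence bases to
study tensor products of fields is classical \cite[Chapter III, \S15]{ZS}, and
the absence of embedded primes in such products is known from
\cite[\S4.2]{Gr} and \cite{BO,OQ}. Our contribution is to combine the two ideas
so that associated primes are never needed.

The same two flags yield an exact sequence, from which we recover the main
homological results of \cite[Theorems 4.6, 5.6 and 5.11]{HNTT}.
\medskip

\noindent{\bf Theorem \ref{formulas}.}
{\em Let $I$ and $J$ be nonzero proper homogeneous ideals of polynomial rings
$A$ and $B$, and let $n\ge1$. With $i,j$ running over positive integers, the
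following hold.
\begin{enumerate}[\quad\rm(i)]
\item $\depth R/(I+J)^{(n)}$ is at least the minimum of the numbers
\[
\depth A/I^{(i)}+\depth B/J^{(j)}+(n+1-i-j),\qquad i+j\in\{n,n+1\}.
\]
\item $\reg R/(I+J)^{(n)}$ is at most the maximum of the numbers
\[
\reg A/I^{(i)}+\reg B/J^{(j)}+(n+1-i-j),\qquad i+j\in\{n,n+1\}.
\]
\end{enumerate}
Both bounds are attained if $\chara(k)=0$ or if $I$ and $J$ are monomial
ideals.}
\medskip

For ordinary powers, the bounds are due to H\`a, Trung and Trung \cite{HTT} and
the equalities to Nguyen and Vu \cite{NV}. As in \cite{HNTT,NV}, equality comes
from the vanishing of certain maps of Tor. Our exact sequence replaces the chain
of Betti splittings used there.

Section \ref{sect_first} treats first symbolic powers, and Section
\ref{sect_binomial} deduces the expansion. Section \ref{sect_depthreg} bounds
depth and regularity, and Section \ref{sect_tor} proves the required vanishing.
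We use only textbook facts, for which see \cite{E,Mat}. In Sections
\ref{sect_first} and \ref{sect_binomial} the two main ones are that flat ring
maps satisfy going-down \cite[Theorem 9.5]{Mat} and that a ring integral over a
field has dimension zero. Unadorned tensor products are over $k$.

\section{First symbolic powers in tensor products}\label{sect_first}

In this section we prove the expansion for $n=1$. We start with the local case.

\begin{lemma}\label{local}
Let $C$ and $D$ be zero-dimensional local $k$-algebras. Then $C\otimes D$ has a
multiplicative set $U$ of nonzerodivisors such that $U^{-1}(C\otimes D)$ is
zero-dimensional.
\end{lemma}

\begin{proof}
Choose a maximal subset $X\subset C$ that is algebraically independent over
$k$. Every element of $C$ is a unit or nilpotent, so the nonzero elements of the
domain $k[X]$ are units of $C$. Thus $C$ contains the field $k(X)$. By the
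maximality of $X$, each element of $C$ is a root of a nonzero polynomial over
$k(X)$, so $C$ is integral over $k(X)$. Choose $k(Y)\subseteq D$ in the same way.

The ring $E:=k(X)\otimes k(Y)$ is a localization of the polynomial ring
$k[X,Y]$, hence a domain. Since $C$ and $D$ are free and integral over $k(X)$
and $k(Y)$ respectively, $C\otimes D$ is free and integral over $E$. Put
$U:=E\setminus\{0\}$. By freeness, $U$ consists of nonzerodivisors of
$C\otimes D$. The ring $U^{-1}(C\otimes D)$ is integral over the field
$U^{-1}E$, so it is zero-dimensional.
\end{proof}

\begin{theorem}\label{first}
For all proper ideals $I\subset A$ and $J\subset B$, we have
$(I+J)^{(1)}=I^{(1)}+J^{(1)}$.
\end{theorem}

\begin{proof}
For a ring $S$, let $N(S)$ be the ideal of elements that vanish in $S_P$ for
every minimal prime $P$ of $S$. Then $Q^{(1)}/Q=N(S/Q)$ for every proper ideal
$Q$. As $R/(I+J)=(A/I)\otimes(B/J)$, we may assume $I=J=0$, and we must show
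that $N(R)=N(A)R+N(B)R$.

Let $\pp$ and $\qq$ run over the minimal primes of $A$ and $B$. The maps
\[
\big(A/N(A)\big)\otimes\big(B/N(B)\big)\longrightarrow
\Big(\prod_\pp A_\pp\Big)\otimes\Big(\prod_\qq B_\qq\Big)\longrightarrow
\prod_{\pp,\qq}(A_\pp\otimes B_\qq)
\]
are injective. The first is a tensor product of injections over a field. The
second is bijective when the products are finite, as in the Noetherian case. In
general, one uses twice that
$(\prod V_\lambda)\otimes W\to\prod(V_\lambda\otimes W)$ is injective for
vector spaces, which is seen by expanding in a basis of $W$. Hence
$N(A)R+N(B)R$ consists of the elements of $R$ that vanish in every
$A_\pp\otimes B_\qq$. We show that these are exactly the elements of $N(R)$.

Suppose that $f$ vanishes in every $A_\pp\otimes B_\qq$, and let $P$ be a
minimal prime of $R$. Since $R$ is flat over $A$ and over $B$, going-down shows
that $\pp=P\cap A$ and $\qq=P\cap B$ are minimal primes. The map $R\to R_P$
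factors through $A_\pp\otimes B_\qq$, so $f$ vanishes in $R_P$. Thus $f\in N(R)$.

Conversely, let $f\in N(R)$ and fix $\pp$ and $\qq$. By Lemma \ref{local},
$A_\pp\otimes B_\qq$ embeds in a zero-dimensional localization $T$ of itself,
which is also a localization of $R$. For each maximal ideal $\mm$ of $T$ we have
$T_\mm=R_P$, where $P=\mm\cap R$, and $P$ is minimal because $\dim T_\mm=0$. So
$f$ vanishes in every $T_\mm$, hence in $T$, hence in $A_\pp\otimes B_\qq$.
\end{proof}

\section{The binomial expansion}\label{sect_binomial}

Let $A=I_0\supseteq I_1\supseteq\cdots$ and $B=J_0\supseteq J_1\supseteq\cdots$
be chains of ideals. Following \cite{HNTT}, we consider their \emph{binomial
sums}
\[
Q_n:=\sum_{i+j=n}I_iJ_j .
\]
Fix $n\ge1$. By choosing vector space complements, we can write
$A=V_0\oplus\cdots\oplus V_n$ and $B=W_0\oplus\cdots\oplus W_n$ so that
\[
I_i=\bigoplus_{a\ge i}V_a,\qquad J_j=\bigoplus_{b\ge j}W_b
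\qquad(0\le i,j\le n).
\]
Then $R$ is the direct sum of the \emph{blocks} $V_a\otimes W_b$.

\begin{lemma}[cf.\ {\cite[Lemma 1.2]{Mu}}]\label{flags}
$\displaystyle Q_n=\bigcap_{i=1}^n(I_i+J_{n+1-i})$.
\end{lemma}

\begin{proof}
The ideal $I_iJ_j=I_i\otimes J_j$ is the sum of the blocks with $a\ge i$ and
$b\ge j$. So $Q_n$ is the sum of the blocks with $a+b\ge n$. The ideal
$I_i+J_{n+1-i}$ is the sum of all blocks except those with $a<i\le n-b$. Such an
$i\in[1,n]$ exists exactly when $a+b<n$. So the intersection is also the sum of
the blocks with $a+b\ge n$.
\end{proof}

\begin{theorem}\label{binomial}
For all proper ideals $I\subset A$ and $J\subset B$ and all $n\ge1$,
\[
(I+J)^{(n)}=\sum_{i+j=n}I^{(i)}J^{(j)}.
\]
\end{theorem}

\begin{proof}
Lemma \ref{flags} for the ordinary powers gives
$(I+J)^n=\bigcap_{i=1}^n(I^i+J^{n+1-i})$. Every ideal in this intersection has
the same radical as $I+J$, hence the same minimal primes. Localize at each of
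these primes, contract to $R$, and intersect the results. Since localization and
contraction commute with finite intersections, we get the first equality in
\[
(I+J)^{(n)}
=\bigcap_{i=1}^n\big(I^i+J^{n+1-i}\big)^{(1)}
=\bigcap_{i=1}^n\big(I^{(i)}+J^{(n+1-i)}\big)
=\sum_{i+j=n}I^{(i)}J^{(j)}.
\]
The second is Theorem \ref{first} for $I^i$ and $J^{n+1-i}$. The third is Lemma
\ref{flags} for the symbolic powers.
\end{proof}

\section{Bounds for depth and regularity}\label{sect_depthreg}

From now on, $A$ and $B$ are standard graded polynomial rings over $k$. We keep
the notation of Section \ref{sect_binomial} and assume that $I_i$ and $J_j$ are
nonzero proper homogeneous ideals for $i,j\ge1$. Put
\[
F:=\bigoplus_{i=0}^nI_iJ_{n-i},\qquad G:=\bigoplus_{i=1}^nI_iJ_{n+1-i}.
\]
Let $\sigma\colon F\to Q_n$ add the components. Let $\phi\colon G\to F$ send an
element $g$ of the $i$-th summand to the vector with $g$ in position $i$, with
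$-g$ in position $i-1$, and with zeros elsewhere. The next lemma is an
elementary analogue of the cellular resolutions that Jow and Miller \cite{JM}
constructed for multiplier ideals of sums.

\begin{lemma}\label{sequence}
The sequence $0\to G\xrightarrow{\phi}F\xrightarrow{\sigma}Q_n\to0$ of graded
$R$-modules is exact.
\end{lemma}

\begin{proof}
As a sequence of vector spaces, it splits according to the blocks. The block
$V_a\otimes W_b$ occurs in the $i$-th summand of $F$ for $n-b\le i\le a$, and in
the $i$-th summand of $G$ for $n-b<i\le a$. If $m:=a+b-n$ is negative, it occurs
in none of the three terms. Otherwise it contributes the tensor product of
$V_a\otimes W_b$ with
\[
0\to k^m\to k^{m+1}\to k\to0 .
\]
Here the first map sends the basis vectors to the differences of consecutive
basis vectors, and the second adds the coordinates. This sequence is exact.
\end{proof}

As in \cite{NV}, a map of graded modules is called \emph{Tor-vanishing} if it
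induces zero on $\Tor_t(k,-)$ for all $t$. The following result is
\cite[Theorems 4.2 and 5.3]{HNTT}.

\begin{theorem}\label{bounds}
Let $(i,j)$ run over the pairs of positive integers with $i+j\in\{n,n+1\}$. Then
\begin{enumerate}[\quad\rm(i)]
\item $\depth R/Q_n\ge\min\{\depth A/I_i+\depth B/J_j+(n+1-i-j)\}$,
\item $\reg R/Q_n\le\max\{\reg A/I_i+\reg B/J_j+(n+1-i-j)\}$.
\end{enumerate}
Both are equalities if all the inclusions $I_i\to I_{i-1}$ and $J_j\to J_{j-1}$
are Tor-vanishing.
\end{theorem}

\begin{proof}
The Koszul complex on the variables of $R$ is the tensor product of those of $A$
and $B$. So for finitely generated graded modules $M$ over $A$ and $M'$ over
$B$, there is a natural bigraded isomorphism
\begin{equation}\label{kunneth}
\Tor^R_*(k,M\otimes M')\cong\Tor^A_*(k,M)\otimes\Tor^B_*(k,M').
\end{equation}
In particular, $\pd I_iJ_j=\pd I_i+\pd J_j$ and
$\reg I_iJ_j=\reg I_i+\reg J_j$.

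Lemma \ref{sequence} gives
$\beta_{t,d}(Q_n)\le\beta_{t,d}(F)+\beta_{t-1,d}(G)$ for the graded Betti
numbers. Therefore
\begin{equation}\label{cone}
\pd Q_n\le\max\{\pd F,\ \pd G+1\},\qquad
\reg Q_n\le\max\{\reg F,\ \reg G-1\}.
\end{equation}
All these inequalities are equalities if $\phi$ is Tor-vanishing. By
\eqref{kunneth}, this is so under the last hypothesis of the theorem, because
each nonzero component of $\phi$ is, up to sign, one of the given inclusions
tensored with an identity map.

The summand $I_0J_n$ of $F$ can be ignored in \eqref{cone}. Indeed, $I_1J_n$ is
a summand of $G$, and we have $\pd I_0J_n\le\pd I_1J_n$ and
$\reg I_0J_n\le\reg I_1J_n-1$, since $\reg I_1\ge1$. The same applies to
$I_nJ_0$.

Finally, a nonzero proper homogeneous ideal $Q$ of a polynomial ring $S$
satisfies $\depth S/Q=\dim S-1-\pd Q$ and $\reg S/Q=\reg Q-1$. For $i,j\ge1$
this gives
\begin{align*}
\dim R-1-\pd I_iJ_j&=\depth A/I_i+\depth B/J_j+1,\\
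\reg I_iJ_j-1&=\reg A/I_i+\reg B/J_j+1.
\end{align*}
Substituting in \eqref{cone}, we obtain the terms with $i+j=n$ from $F$ and the
terms with $i+j=n+1$ from $G$.
\end{proof}

\begin{remark}
The blocks also give \cite[Proposition 3.3]{HNTT}. Choose them for $n+1$ instead
of $n$. Multiplication induces an $R$-linear map
\[
\bigoplus_{i+j=n}(I_i/I_{i+1})\otimes(J_j/J_{j+1})\longrightarrow Q_n/Q_{n+1},
\]
and it is bijective because it is the identity once both sides are identified
with $\bigoplus_{a+b=n}V_a\otimes W_b$. Depth and regularity are additive on
tensor products, by \eqref{kunneth} and the Auslander--Buchsbaum formula. With
Theorem \ref{binomial}, this yields the formulas of \cite[Theorem 4.7]{HNTT}:
\begin{align*}
\depth (I+J)^{(n)}/(I+J)^{(n+1)}
&=\min_{i+j=n}\{\depth I^{(i)}/I^{(i+1)}+\depth J^{(j)}/J^{(j+1)}\},\\
\reg (I+J)^{(n)}/(I+J)^{(n+1)}
&=\max_{i+j=n}\{\reg I^{(i)}/I^{(i+1)}+\reg J^{(j)}/J^{(j+1)}\}.
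\end{align*}
\end{remark}

\section{Conditions for equality}\label{sect_tor}

It remains to verify the last hypothesis of Theorem \ref{bounds} for symbolic
powers. This is done in \cite[Propositions 5.5 and 5.10]{HNTT} by means of
criteria of Ahangari Maleki \cite{AM} and of Nguyen and Vu \cite{NV}; see also
Herzog and Huneke \cite{HH} for the use of derivatives. We argue directly with
two standard homotopies of the Koszul complex, namely the de Rham differential
and the cone on a variable.

\begin{proposition}\label{tor}
Let $I$ be a nonzero proper homogeneous ideal of $A=k[x_1,\ldots,x_r]$. If
$\chara(k)=0$ or $I$ is a monomial ideal, then $I^{(n)}\to I^{(n-1)}$ is
Tor-vanishing for all $n\ge1$.
\end{proposition}

\begin{proof}
Let $K=A\otimes\bigwedge(e_1,\ldots,e_r)$ be the Koszul complex, with
differential $\delta(e_l)=x_l$. Give $e_l$ the same degree and multidegree as
$x_l$. Since $\Tor^A_*(k,Q)=H_*(QK)$ for every ideal $Q$, we must write each
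cycle $z\in I^{(n)}K$ as $\delta(w)$ with $w\in I^{(n-1)}K$.

Suppose that $\chara(k)=0$, and write $\partial_l=\partial/\partial x_l$. Given
$f\in I^{(n)}$ and $\pp\in\Min(I)$, choose $s\notin\pp$ with $sf\in I^n$. Then
\[
s^2\,\partial_lf=s\,\partial_l(sf)-(sf)\,\partial_ls\in I^{n-1}.
\]
Hence $\partial_lf\in I^{(n-1)}$. So the de Rham differential
$d=\sum_le_l\wedge\partial_l$ maps $I^{(n)}K$ into $I^{(n-1)}K$. The operator
$\delta d+d\delta$ is a $k$-linear derivation of $K$ that fixes every $x_l$ and
$e_l$, so it multiplies each homogeneous element by its degree (Cartan's
formula). We may assume that $z$ is homogeneous of degree $m$, and $m>0$ because
$I^{(n)}$ is proper. Then $z=\delta(dz/m)$.

Now suppose that $I$ is a monomial ideal. For $\pp\in\Min(I)$, let $u$ be the
product of the variables outside $\pp$. Then $I^tA_\pp\cap A=I^t:u^\infty$ for
all $t$, so the symbolic powers are monomial ideals. Let $f\in I^{(n)}$ be a
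monomial divisible by $x_l$. For some $c$, the monomial $u^cf$ is a product of
$n$ monomials of $I$, one of which is divisible by $x_l$. Hence
$u^cf/x_l\in I^{n-1}$. As this holds for every $\pp$, we get
$f/x_l\in I^{(n-1)}$.

We may assume that $z$ is multihomogeneous. Its multidegree is nonzero, say in
position $l$. Each term of $z$ then contains $e_l$ or has a coefficient
divisible by $x_l$. Therefore $w:=(e_l\wedge z)/x_l$ lies in $I^{(n-1)}K$. Since
$\delta(e_l\wedge z)=x_lz$, we have $\delta(w)=z$.
\end{proof}

\begin{theorem}\label{formulas}
Let $I\subset A$ and $J\subset B$ be nonzero proper homogeneous ideals, and let
$n\ge1$. Let $(i,j)$ run over the pairs of positive integers with
$i+j\in\{n,n+1\}$. Then
\begin{enumerate}[\quad\rm(i)]
\item $\depth R/(I+J)^{(n)}\ge
\min\{\depth A/I^{(i)}+\depth B/J^{(j)}+(n+1-i-j)\}$,
\item $\reg R/(I+J)^{(n)}\le
\max\{\reg A/I^{(i)}+\reg B/J^{(j)}+(n+1-i-j)\}$.
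\end{enumerate}
Both are equalities if $\chara(k)=0$ or if $I$ and $J$ are monomial ideals.
\end{theorem}

\begin{proof}
Take $I_i=I^{(i)}$ and $J_j=J^{(j)}$. Then $Q_n=(I+J)^{(n)}$ by Theorem
\ref{binomial}, and we apply Theorem \ref{bounds} and Proposition \ref{tor}.
\end{proof}

\end{document}
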